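# Tensor triangulated categories over a field do not determine their K-theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** After reconstructing schemes from their tensor triangulated categories of perfect complexes, Balmer suggested that the tensor product might replace models in the definition of higher K-theory. We show that it cannot, even for rigid categories which are linear over a field. Over every field we construct two rigid symmetric monoidal stable ∞-categories whose homotopy categories are equivalent as tensor triangulated categories and whose K-theory rings are not isomorphic. Moreover, for no $n\ge2$ is $K_n$ a functor of the tensor triangulated category. In positive characteristic the examples are categories of perfect complexes on derived algebraic stacks, so the reconstruction theorem does not extend to such stacks.

## 1. Introduction

The Grothendieck group is an invariant of triangulated categories, but the higher K-groups are defined by means of a model. Balmer [2] proved that a topologically noetherian scheme $X$ can be recovered from $\mathrm D^{\mathrm{perf}}(X)$ with its tensor product and unit. Its K-theory can therefore be recovered too. In [2, Remark 9.3] he expressed the hope that tensor products could take over the role of models in K-theory.

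We call *model* a small stable symmetric monoidal ∞-category whose tensor product is exact in each variable. It is *rigid* if all its objects are dualizable. Our main results are the following.

**Theorem A.** *Let $F$ be any field and let $n\ge4$. There exist two rigid $F$-linear models $\mathcal D$ and $\mathcal D'$ with the following properties.*

1. *Their homotopy categories are equivalent as $F$-linear tensor triangulated categories. Their homotopy $(n-2)$-categories are equivalent as symmetric monoidal $(n-2)$-categories.*
2. *The graded rings $K_*(\mathcal D)$ and $K_*(\mathcal D')$ are not isomorphic. They are already distinguished by the ring $K_0$ together with its module $K_n$.*

**Theorem B.** *Let $F$ be any field and let $n\ge2$. There exist two exact $F$-linear symmetric monoidal functors between rigid models which induce isomorphic tensor triangulated functors on homotopy categories, and different homomorphisms on $K_n$.*

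Both theorems are proved in Section 7. They call for three comments.

First, they exclude a K-theory of tensor triangulated categories which agrees with the K-theory of models, even under the strongest usual hypotheses: symmetry, rigidity and linearity over $\mathbb C$. Since $n$ is arbitrary, it does not help to remember a fixed finite amount of higher coherence.

Secondly, the examples are geometric in positive characteristic. There $\mathcal D$ and $\mathcal D'$ are the categories of perfect complexes on two derived first order deformations of the classifying stack $BG$, for a one-dimensional commutative group scheme $G$ over an extension of $F$. The functors of Theorem B are pull-backs along two morphisms of derived stacks. So both assertions of [2, Theorem 9.7], faithfulness and reflection of isomorphisms, fail for derived algebraic stacks with affine diagonal.

Thirdly, the difference is explicit. In characteristic $p$ there are an object $E$ and automorphisms $a_1,\dots,a_n$ of the unit, common to the two homotopy categories, such that $[E]\cdot\{a_1,\dots,a_n\}$ is divisible by $p^n$ in $K_n(\mathcal D)$ and not in $K_n(\mathcal D')$.

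Without tensor products, Schlichting [15] showed that K-theory is not an invariant of triangulated categories. Rizzardo and Van den Bergh [14] constructed non-unique enhancements over a field; see also [13]. Uniqueness of monoidal models was studied by Balchin, Roitzheim and Williamson [1]. The closest earlier result is due to Barkan [3]. He proved, among other things, that for odd $p$ the modules over $KU_{(p)}$ and the differential graded modules over its homotopy ring have equivalent tensor triangulated categories. By redshift [5] and Mitchell's theorem [10], these two models have different K-theory spectra. So Balmer's hope already fails if one may compare a ring spectrum with a differential graded algebra. That argument rests on chromatic height, and gives nothing for models which are linear over a field.

We borrow from [14] the idea of deforming a field $L$ by the Hochschild class $\partial_1\cup\dots\cup\partial_n$, where the $\partial_i$ are independent derivations. The problem is to make this deformation compatible with a symmetric tensor product with duals, while keeping it invisible on all the objects which that product creates. We solve it with a group scheme over an imperfect field which has $L$ as a simple projective representation. Our use of Whitehead towers is inspired by [3]. The passage to characteristic zero uses ultraproducts of ∞-categories, as in [4].

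After the preliminaries of Section 2, the article has two parts. Part I gives a general method for deforming a model without changing its homotopy category. Part II applies it to one group and computes the effect on K-theory. Section 8 lists what remains open, notably the case of derived *schemes*.

**Contents.**

1. Introduction
2. Preliminaries on models

*Part I. Invisible deformations*

3. Functors which agree modulo projectives
4. Twisting by a torsor

*Part II. The effect on K-theory*

5. The group
6. The obstruction
7. The main results
8. Comments

## 2. Preliminaries on models

**2.1. Conventions.** We use the language of [8] and homological indexing. We write $\operatorname{map}$ for mapping spectra and $\operatorname{Map}$ for mapping spaces. An object is *$m$-connective* if its homotopy vanishes in degrees $<m$.

A *⊗-functor* between models is an exact symmetric monoidal functor. These form a space $\operatorname{Map}^\otimes(\mathcal A,\mathcal A')$. A model is *$F$-linear* if it is equipped with a ⊗-functor from $\operatorname{Perf}(F)$. A pull-back of rigid models is a rigid model.

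**2.2. Homotopy categories.** For $m\ge1$, we obtain $h_m\mathcal A$ from an ∞-category $\mathcal A$ by replacing each mapping space by its $(m-1)$-truncation. Thus $h_1\mathcal A$ is the homotopy category. The functor $h_m$ commutes with products and filtered colimits. In particular it preserves symmetric monoidal structures.

**2.3. Lemma.** *For any functors $\mathcal A\to\mathcal E\leftarrow\mathcal A'$, the natural functor*
$$h_m(\mathcal A\times_{\mathcal E}\mathcal A')\longrightarrow h_m\big(h_{m+1}\mathcal A\times_{h_{m+1}\mathcal E}h_{m+1}\mathcal A'\big)$$
*is an equivalence.*

*Proof.* It is essentially surjective, because equivalences in $h_{m+1}\mathcal E$ lift to $\mathcal E$. Before the outer $h_m$ is applied, the maps on mapping spaces have the form
$$X\times_ZY\to\tau_{\le m}X\times_{\tau_{\le m}Z}\tau_{\le m}Y.$$
Each fibre is a pull-back of $m$-connected spaces, hence is $(m-1)$-connected. ∎

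**2.4. Lemma.** *Let $\mathcal A$ and $\mathcal A'$ be models. A symmetric monoidal equivalence $h_2\mathcal A\simeq h_2\mathcal A'$ induces an equivalence of tensor triangulated categories $h_1\mathcal A\simeq h_1\mathcal A'$.*

*Proof.* A square in $\mathcal A$ with vertices $X,Y,Y',Z$ is cocartesian if and only if
$$\pi_0\operatorname{Map}(Z,T)\to\pi_0\big(\operatorname{Map}(Y,T)\times_{\operatorname{Map}(X,T)}\operatorname{Map}(Y',T)\big)$$
is bijective for all $T$. This condition only depends on the image of the square in $h_2\mathcal A$. Likewise $\Sigma X$ corepresents $T\mapsto\pi_1(\operatorname{Map}(X,T),0)$ on $h_1\mathcal A$. So the given equivalence commutes canonically with $\Sigma$.

Exact triangles are defined by pairs of adjacent cocartesian squares [8, Definition 1.1.2.11]. Such a pair is a diagram indexed by a two-dimensional simplicial set, so it lifts from $h_2\mathcal A'$ to $\mathcal A'$. Hence exact triangles are preserved.

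Finally, the isomorphism $\Sigma X\otimes Y\cong\Sigma(X\otimes Y)$ is obtained by tensoring the universal loop in $\operatorname{Map}(X,\Sigma X)$ with $Y$. It is therefore preserved as well. ∎

**2.5. Localization.** Let $\mathcal I$ be a thick ⊗-ideal of a model $\mathcal A$. The Verdier quotient $\mathcal A/\mathcal I$ is a model. For any model $\mathcal A'$, the space $\operatorname{Map}^\otimes(\mathcal A/\mathcal I,\mathcal A')$ is the union of the components of $\operatorname{Map}^\otimes(\mathcal A,\mathcal A')$ which consist of functors vanishing on $\mathcal I$ [11, Theorem I.3.6].

Suppose that $Y_0\to Y_1\to\cdots$ is a sequence of objects of $\mathcal I$ over $Y\in\mathcal A$, and that $\operatorname{colim}_i\operatorname{map}(I,Y_i)\simeq\operatorname{map}(I,Y)$ for all $I\in\mathcal I$. This sequence is then the coreflection of $Y$ into $\operatorname{Ind}\mathcal I$. By [11, Theorem I.3.3], we get for each $X$ a fibre sequence
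$$\operatorname{colim}_i\operatorname{map}_{\mathcal A}(X,Y_i)\to\operatorname{map}_{\mathcal A}(X,Y)\to\operatorname{map}_{\mathcal A/\mathcal I}(X,Y).$$

**2.6. Filtered objects.** Let $\operatorname{Fil}\mathcal A$ be the ∞-category of sequences $\cdots\to X^{i+1}\to X^i\to\cdots$ in $\mathcal A$ which are zero for $i\gg0$ and constant for $i\ll0$. It is a model under Day convolution, functorially in $\mathcal A$. The colimit $\operatorname{Fil}\mathcal A\to\mathcal A$ is a natural ⊗-functor, and
$$\operatorname{gr}^i(X\otimes Y)=\bigoplus_{a+b=i}\operatorname{gr}^aX\otimes\operatorname{gr}^bY.$$

For $Z\in\mathcal A$, let $Z\langle i\rangle$ be the sequence which equals $Z$ in degrees $\le i$ and zero above. Then $\operatorname{map}(Z\langle i\rangle,Y)=\operatorname{map}(Z,Y^i)$. Every $X$ is a finite iterated extension of the objects $(\operatorname{gr}^iX)\langle i\rangle$.

**2.7. Derived rings.** For a commutative ring $A$, we write $A\oplus A[m]$ for the trivial square-zero extension, viewed as a simplicial commutative ring. Stacks are taken for the flat topology. We use two standard facts about connective commutative ring spectra.

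1. A bounded below $A$-module is perfect if its base change to $\pi_0A$ is perfect [9, §2.7.3].
2. If $A_0\to A_{01}\leftarrow A_1$ are surjective on $\pi_0$, then $\operatorname{Perf}(A_0\times_{A_{01}}A_1)\simeq\operatorname{Perf}(A_0)\times_{\operatorname{Perf}(A_{01})}\operatorname{Perf}(A_1)$ [9, §16.2].

**2.8. K-theory.** We use connective K-theory. For a model $\mathcal A$, the class $[X]\in K_0(\mathcal A)$ acts on $K_n(\mathcal A)$ through the functor $X\otimes-$. Besides Quillen's basic theorems [12], we need the following results.

1. (Geisser–Levine [6].) If $L$ is a field of characteristic $p$, then $K_n(L)$ has no $p$-torsion, and $K_n(L)/p$ is generated by the symbols $\{u_1,\dots,u_n\}$ with $u_i\in L^\times$.
2. (Kasprowski–Winges [7, Theorem 1.3].) K-theory commutes with arbitrary products of small stable ∞-categories. It also commutes with filtered colimits.

The next lemma is essentially due to Waldhausen [17, §1].

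**2.9. Lemma.** *Let $L$ be a field of characteristic $p$, and let $A=L\oplus L[m]$ with $m\ge1$. Write $K(A)=K(L)\oplus\tilde K(A)$.*

1. *The spectrum $\tilde K(A)$ is $(m+1)$-connective, and the natural map $L=\pi_{m+1}BGL_1(A)\to\tilde K_{m+1}(A)$ is bijective.*
2. *If $m\ge2$, then $p^2\,\tilde K_{m+2}(A)=0$.*

*Proof.* We have $K_0(A)=K_0(L)$ and $BGL(A)^+\simeq BGL(L)^+\times\Phi$, where $\Phi=\Omega^\infty\tilde K(A)$ is simply connected. The map $BGL(A)\to BGL(L)$ has a section. Its fibre is the Eilenberg–Mac Lane space $K(M,m+1)$, where $M$ is the additive group of finite matrices over $L$. Note that $H_{m+2}(K(M,m+1))=0$.

By the Serre spectral sequence, the kernel of $H_i(BGL(A))\to H_i(BGL(L))$ is:

- zero for $i\le m$;
- $H_0(GL(L);M)$ for $i=m+1$, and the trace identifies this group with $L$;
- $H_1(GL(L);M)$ for $i=m+2$, which is killed by $p$.

This kernel contains $\tilde H_i(\Phi)$ as a summand, with equality in the lowest non-zero degree. So (1) follows from the Hurewicz theorem. For (2), use the exact sequence $\pi_{m+1}\Phi/2\to\pi_{m+2}\Phi\to H_{m+2}\Phi$, which holds because $m+1\ge3$. ∎

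# Part I. Invisible deformations

## 3. Functors which agree modulo projectives

**3.1. Notation.** Let $G$ be an affine group scheme of finite type over a field $k$. We assume that the category $\operatorname{Rep}G$ of finite-dimensional representations has enough projectives. Fix $n\ge2$ and put
$$R=k\oplus k[n-1],\qquad\mathcal C=\operatorname{Perf}(BG)=\mathrm D^b(\operatorname{Rep}G),\qquad\mathcal E=\operatorname{Perf}(BG_R).$$
These are rigid $k$-linear models. The objects of $\mathcal E$ are the $R$-modules in $\mathcal C$ which are perfect over $R$.

Let $r:\mathcal E\to\mathcal C$ be the ⊗-functor $-\otimes_Rk$, and let $U:\mathcal E\to\mathcal C$ forget the $R$-module structure. There is a natural fibre sequence
$$rY[n-1]\to UY\to rY.\tag{1}$$
Moreover $\operatorname{map}_{\mathcal E}(X,Y)=\operatorname{map}_{\mathcal C}(\mathbf 1,U(X^\vee\otimes Y))$.

**3.2. Definition.** Let $\mathcal P\subset\mathcal C$ be the thick subcategory generated by the projective representations. These are closed under duals and under tensor products with arbitrary representations. So $\mathcal P$ is a ⊗-ideal closed under duals, and so is $\mathcal P_R=r^{-1}(\mathcal P)\subset\mathcal E$. Put
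$$\bar{\mathcal C}=\mathcal C/\mathcal P,\qquad\bar{\mathcal E}=\mathcal E/\mathcal P_R,\qquad\mathcal B=\mathcal C\times_{\bar{\mathcal C}}\bar{\mathcal E}.$$
Let $b:\mathcal E\to\mathcal B$ be the ⊗-functor given by $r$ and the quotient functor.

**3.3. Lemma.** *Let $X,Y\in\mathcal E$ be such that $r(X^\vee\otimes Y)$ is connective. Then the fibre of $\operatorname{map}_{\mathcal E}(X,Y)\to\operatorname{map}_{\mathcal B}(bX,bY)$ is $(n-1)$-connective.*

*Proof.* By duality we may assume that $X=\mathbf 1$. Choose a projective resolution $P_\bullet\to\mathbf 1$ in $\operatorname{Rep}G$, with brutal truncations $P_{\le i}\in\mathcal P$. For $C\in\mathcal C$ put
$$\Gamma(C)=\operatorname{colim}_i\operatorname{map}_{\mathcal C}(\mathbf 1,P_{\le i}\otimes C).$$

If $P$ is a projective representation, the functor $\operatorname{map}(\mathbf 1,P\otimes-)=\operatorname{map}(P^\vee,-)$ is t-exact. This has two consequences. The exact functor $\Gamma$ preserves connective objects. And $\Gamma(C)\simeq\operatorname{map}(\mathbf 1,C)$ for $C\in\mathcal P$, because the connectivity of the cofibre of $P_{\le i}\to\mathbf 1$ tends to infinity.

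For $I\in\mathcal P_R$, the object $U(I^\vee\otimes Y)$ lies in $\mathcal P$, by (1). Hence the sequence $P_{\le i}\otimes Y$ over $Y$ satisfies the hypothesis of 2.5. So does its image under $r$. We obtain a map of fibre sequences
$$\begin{array}{ccccc}\Gamma(UY)&\to&\operatorname{map}_{\mathcal E}(\mathbf 1,Y)&\to&\operatorname{map}_{\bar{\mathcal E}}(\mathbf 1,Y)\\ \downarrow&&\downarrow&&\downarrow\\ \Gamma(rY)&\to&\operatorname{map}_{\mathcal C}(\mathbf 1,rY)&\to&\operatorname{map}_{\bar{\mathcal C}}(\mathbf 1,rY).\end{array}$$
The fibre in the statement is the total fibre of the right-hand square. This is the fibre of the left vertical map. By (1) it equals $\Gamma(rY)[n-1]$, which is $(n-1)$-connective. ∎

The lemma only applies to some pairs of objects. Passing to Whitehead towers removes this restriction.

**3.4. Theorem.** *Let $f,g:\mathcal C\to\mathcal E$ be ⊗-functors with $rf\simeq rg\simeq\operatorname{id}$. Every equivalence of ⊗-functors $\beta:bf\simeq bg$ gives rise to a symmetric monoidal equivalence*
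$$\alpha:h_{n-1}f\simeq h_{n-1}g.$$
*Suppose moreover that $\mathcal C^\circ\subset\mathcal C$ is a full submodel closed under truncations, and that $\beta|_{\mathcal C^\circ}\simeq b\sigma$ for an equivalence $\sigma:f|_{\mathcal C^\circ}\simeq g|_{\mathcal C^\circ}$. Then $\alpha$ restricts to $h_{n-1}\sigma$.*

*Proof.* Let $\mathcal W\subset\operatorname{Fil}\mathcal C$ be the full subcategory of those $X$ such that $\operatorname{gr}^iX$ is concentrated in degree $i$, for every $i$. These are the Whitehead towers $X^i=\tau_{\ge i}C$, and the colimit functor $\mathcal W\to\mathcal C$ is an equivalence. The tensor product of $\operatorname{Rep}G$ is exact, so $\mathcal W$ is a symmetric monoidal subcategory. Hence $\mathcal W\to\mathcal C$ is a symmetric monoidal equivalence.

Let $\mathcal W_R\subset\operatorname{Fil}\mathcal E$ be the preimage of $\mathcal W$ under $r$. It is a symmetric monoidal subcategory too. We claim that for $X,Y\in\mathcal W_R$, the fibre of
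$$\operatorname{map}_{\operatorname{Fil}\mathcal E}(X,Y)\to\operatorname{map}_{\operatorname{Fil}\mathcal B}(bX,bY)$$
is $(n-1)$-connective. By 2.6 it is a finite iterated extension of the fibres of
$$\operatorname{map}_{\mathcal E}(\operatorname{gr}^iX,Y^i)\to\operatorname{map}_{\mathcal B}(b\operatorname{gr}^iX,bY^i).$$
Here $r\operatorname{gr}^iX$ is concentrated in degree $i$, and $rY^i$ is $i$-connective. So Lemma 3.3 applies and proves the claim.

The map in the claim is therefore bijective on $\pi_j$ for $j\le n-2$. In other words, the symmetric monoidal functor
$$b:h_{n-1}\mathcal W_R\to h_{n-1}\operatorname{Fil}\mathcal B$$
is fully faithful.

Both $\operatorname{Fil}f$ and $\operatorname{Fil}g$ send $\mathcal W$ into $\mathcal W_R$, and $\operatorname{Fil}\beta$ identifies their composites with $b$. By full faithfulness, $\operatorname{Fil}\beta$ lifts uniquely to a symmetric monoidal equivalence between the two functors $h_{n-1}\mathcal W\to h_{n-1}\mathcal W_R$. Composing with the colimit functor $\mathcal W_R\to\mathcal E$, and identifying $\mathcal W$ with $\mathcal C$, we obtain $\alpha$. The last assertion follows from the uniqueness of the lift. ∎

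## 4. Twisting by a torsor

**4.1. Hypothesis.** We keep Notation 3.1. We assume that $k$ has characteristic $p>0$, and that $G$ has a central subgroup $\mu_p$ with the following property:

> Every representation on which $\mu_p$ acts through a non-trivial character is projective.

Put $Q=G/\mu_p$. The category $\mathcal C$ splits according to the characters of $\mu_p$. The summand of the trivial character is $\mathcal C^\circ=\operatorname{Perf}(BQ)$, and the other summands lie in $\mathcal P$. Consequently
$$\bar{\mathcal C}=\mathcal C^\circ/(\mathcal P\cap\mathcal C^\circ).\tag{2}$$

**4.2. Line bundles.** Let $A$ be an ordinary commutative $k$-algebra. The simplicial group of units of $A\otimes R$ is $A^\times\times(1+A[n-1])$. This gives a natural $\mathbb Z$-linear map
$$A[n]\to\operatorname{fib}\big(\operatorname{Pic}(A\otimes R)\to\operatorname{Pic}(A)\big).$$
The unit $1+a$ acts on $A\oplus A[n-1]$ by the unipotent matrix with entry $a$. So a family of line bundles obtained from this map can be viewed as a family of extensions of $A$ by $A[n-1]$. Up to sign, its extension class is the class which defines the family.

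Fix $\theta\in H^n(Q,k)$. Taking the limit over the rings $A=\mathcal O(Q^i)$, we associate to $\theta$ a line bundle $\mathcal N$ on $BQ_R$, trivialized on $BQ$. For every integer $j$, the sequence (1) for $\mathcal N^{\otimes j}$ reads
$$\mathbf 1[n-1]\to U\mathcal N^{\otimes j}\to\mathbf 1,\qquad\text{with boundary map }\pm j\theta.\tag{3}$$

Since $p\theta=0$, we can choose a trivialization of $\mathcal N^{\otimes p}$ which extends the given one on $BQ$. This defines a $\mu_p$-torsor on $BQ_R$, trivialized on $BQ$.

**4.3. Two functors.** Let $\operatorname{pr}:BG_R\to BG$ be the projection. The morphism $BG\to BQ$ is a torsor under $B\mu_p$. Translating $\operatorname{pr}$ by the $\mu_p$-torsor of 4.2, we get a second morphism $\phi:BG_R\to BG$. Put
$$f=\operatorname{pr}^*,\qquad g=\phi^*.$$
These are $k$-linear ⊗-functors $\mathcal C\to\mathcal E$. On objects of weight $j$ for $\mu_p$ they are given by
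$$f(X)=X\otimes R,\qquad g(X)=X\otimes\mathcal N^{\otimes j}.$$

The action of $B\mu_p$ takes place over $BQ$, and our torsor is trivialized on the special fibre. So $\operatorname{pr}$ and $\phi$ lie in the same fibre of
$$\operatorname{Map}(BG_R,BG)\to\operatorname{Map}(BG,BG)\times_{\operatorname{Map}(BG,BQ)}\operatorname{Map}(BG_R,BQ).$$
Applying $\operatorname{Perf}$, we obtain equivalences of ⊗-functors
$$\rho:\operatorname{id}=rf\simeq rg,\qquad\sigma:f|_{\mathcal C^\circ}\simeq g|_{\mathcal C^\circ},$$
together with a homotopy $r\sigma\simeq\rho|_{\mathcal C^\circ}$.

**4.4. Proposition.** *There is a symmetric monoidal equivalence $\alpha:h_{n-1}f\simeq h_{n-1}g$ which extends $h_{n-1}\sigma$. In particular $h_1f$ and $h_1g$ are isomorphic as tensor triangulated functors.*

*Proof.* Both $f$ and $g$ send $\mathcal P$ into $\mathcal P_R$. So their composites with the functors to $\bar{\mathcal E}$ and to $\bar{\mathcal C}$ vanish on $\mathcal P$.

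By (2) and 2.5, restriction to $\mathcal C^\circ$ is fully faithful on the space of ⊗-functors out of $\mathcal C$ which vanish on $\mathcal P$. Hence $\sigma$ extends to an equivalence between the two functors $\mathcal C\to\bar{\mathcal E}$. For the same reason the homotopy $r\sigma\simeq\rho|_{\mathcal C^\circ}$ extends, and shows that this equivalence agrees with $\rho$ in $\bar{\mathcal C}$.

These data form an equivalence $\beta:bf\simeq bg$ which extends $b\sigma$. Theorem 3.4 now provides $\alpha$.

On homotopy categories, $\alpha$ is compatible with suspension. Indeed $\Sigma X\cong\Sigma\mathbf 1\otimes X$, the transformation $\alpha$ is monoidal, and $\alpha_{\Sigma\mathbf 1}=\sigma_{\Sigma\mathbf 1}$. ∎

**4.5. Definition.** We define two rigid $k$-linear models as pull-backs:
$$\mathcal D=\mathcal C\times_{f,\,\mathcal E,\,f}\mathcal C,\qquad\mathcal D'=\mathcal C\times_{f,\,\mathcal E,\,g}\mathcal C.$$

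**4.6. Corollary.** *Let $n\ge4$. There is a symmetric monoidal equivalence $h_{n-2}\mathcal D\simeq h_{n-2}\mathcal D'$ which commutes with both projections to $h_{n-2}\mathcal C$. It induces an equivalence of $k$-linear tensor triangulated categories $h_1\mathcal D\simeq h_1\mathcal D'$.*

*Proof.* By Proposition 4.4, the two diagrams in Definition 4.5 become equivalent after applying $h_{n-1}$. Now use Lemmas 2.3 and 2.4.

On the summand which contains the unit, the equivalence is induced by the $k$-linear equivalence $\sigma$. So it respects the map $k\to\operatorname{End}(\mathbf 1)$. Being monoidal, it is then $k$-linear. ∎

**4.7. Proposition.** *Let $n\ge4$ and put $S=k\times_Rk=k\oplus k[n-2]$. Then $\mathcal D=\operatorname{Perf}(BG_S)$ and $\mathcal D'=\operatorname{Perf}(\mathcal X')$, where $\mathcal X'$ is a $\mu_p$-gerbe over $BQ_S$ with special fibre $BG$.*

*Proof.* For every simplicial commutative $k$-algebra $A$ we have $A\otimes S=A\times_{A\otimes R}A$. The stack $B^2\mu_p$ is algebraic, being the fibre of $p:B^2\mathbb G_m\to B^2\mathbb G_m$. So it sends this square to a pull-back [16, Theorem 1.4.3.2].

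Thus a $\mu_p$-gerbe over $BQ_S$ amounts to two gerbes over $BQ$ and an equivalence between their pull-backs to $BQ_R$. Take two copies of $BG$, and the automorphism of $BG_R$ defined by $\phi$. This gives $\mathcal X'$, whereas the identity gives $BG_S$.

By 2.7(2), every stack $\mathcal X$ over $S$ satisfies $\operatorname{Perf}(\mathcal X)=\operatorname{Perf}(\mathcal X_k)\times_{\operatorname{Perf}(\mathcal X_R)}\operatorname{Perf}(\mathcal X_k)$. ∎

# Part II. The effect on K-theory

## 5. The group

**5.1. Notation.** Fix $n\ge2$ and a perfect field $k_0$ of characteristic $p$. Put
$$L=k_0(t_1,\dots,t_n),\qquad a_i=t_i^p,\qquad k=L^p=k_0(a_1,\dots,a_n),\qquad q=[L:k]=p^n.$$

**5.2. Definition.** Consider finite-dimensional graded $k$-vector spaces $V=\bigoplus_{j\in\mathbb Z}V_j$, equipped with commuting operators $x_1,\dots,x_n$ of degree zero such that
$$x_i^p=j\,a_i\quad\text{on }V_j.$$
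Let $x_i$ act on a tensor product by $x_i\otimes1+1\otimes x_i$, and on a dual by minus its transpose. The relations are preserved, because we are in characteristic $p$. We obtain a Tannakian category, with the forgetful functor as fibre functor. Let $G$ be its group.

The grading defines a central subgroup $\mathbb G_m\subset G$, and hence a central $\mu_p$. The representations on which $\mu_p$ acts trivially are those in degrees divisible by $p$. On them $x_i^p=0$. So $Q=G/\mu_p\cong\mathbb G_m\times\alpha_p^n$, and in particular $G$ is of finite type.

**5.3. Blocks.** The representations of degree $j$ are the finite modules over
$$H_j=k[x_1,\dots,x_n]/(x_i^p-ja_i).$$
If $p\mid j$, this is a local ring with residue field $k$. If $p\nmid j$, it is a field, which we identify with $L$ by $x_i\mapsto jt_i$.

So $\operatorname{Rep}G$ has enough projectives, and Hypothesis 4.1 holds. The grading gives decompositions $\mathcal C=\bigoplus_j\mathcal C_j$, $\mathcal E=\bigoplus_j\mathcal E_j$ and $\mathcal D=\bigoplus_j\mathcal D_j$. For $p\nmid j$ we have, by 2.7,
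$$\mathcal C_j=\operatorname{Perf}(L),\qquad\mathcal E_j=\operatorname{Perf}(L\oplus L[n-1]),\qquad\mathcal D_j=\operatorname{Perf}(L\oplus L[n-2]).\tag{4}$$
For such $j$, we write $E_j$ for the simple representation $H_j$.

**5.4. The twist.** Let $J_i$ be the representation of degree zero with basis $v,v'$, on which $x_iv=v'$, $x_iv'=0$ and the other operators vanish. It is an extension of $\mathbf 1$ by $\mathbf 1$, with class $\theta_i\in H^1(Q,k)$. From now on we apply Section 4 to
$$\theta=\theta_1\cdots\theta_n\in H^n(Q,k).$$

**5.5. Proposition.** *Forgetting the operators $x_i$ defines a ring homomorphism $K_*(\mathcal C)\to K_*(k)[\gamma^{\pm1}]$, where $\gamma$ is the class of $k$ placed in degree one.*

1. *On $K_0$ it is injective, with image $\bigoplus_{p\mid j}\mathbb Z\gamma^j\oplus\bigoplus_{p\nmid j}q\mathbb Z\gamma^j$.*
2. *On $K_n$ it is bijective.*
3. *Let $s=\{a_1,\dots,a_n\}\in K_n(k)$. For $p\nmid j$, the element $\gamma^js$ corresponds to $\{t_1,\dots,t_n\}\in K_n(L)=K_n(\mathcal C_j)$.*

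*Proof.* If $p\mid j$, the map $K_*(\mathcal C_j)\to K_*(k)\gamma^j$ is bijective, by dévissage. If $p\nmid j$, it is the transfer $\operatorname{tr}:K_*(L)\to K_*(k)$. This gives (1).

Let $\iota:K_n(k)\to K_n(L)$ be extension of scalars. We have $\operatorname{tr}\circ\,\iota=q$. We also have $\iota\circ\operatorname{tr}=q$, because the bimodule $L\otimes_kL$ has a filtration with $q$ quotients equal to $L$. As $K_n(L)$ has no $p$-torsion, the transfer is injective.

For $u_1,\dots,u_n\in L^\times$ we compute in $K_n(k)$:
$$q\{u_1^p,\dots,u_n^p\}=\operatorname{tr}\iota\{u_1^p,\dots,u_n^p\}=q\operatorname{tr}\{u_1,\dots,u_n\}.$$
We may cancel $q$, by 2.8(1). This proves (3).

Since $k=L^p$, the same formula shows that all symbols lie in the image of the transfer. By 2.8(1) again, the cokernel is $p$-divisible. It is also killed by $q$, so it is zero. ∎

From now on we regard $K_0(\mathcal C)$ as a subring of $\mathbb Z[\gamma^{\pm1}]$, so that $[E_j]=q\gamma^j$. We also identify $K_n(\mathcal C)$ with $K_n(k)[\gamma^{\pm1}]$.

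## 6. The obstruction

**6.1. Definition.** Let $p\nmid j$ and put $A=L\oplus L[n-1]$. By (4) and Lemma 2.9(1), we have a map of spectra
$$\delta_j:K(\mathcal E)\to K(\mathcal E_j)=K(A)\to\tilde K(A)\to\tau_{\le n}\tilde K(A)=L[n].$$
Its composite with $K(f)$ is zero. We define
$$o_j=\pi_n(\delta_j\circ K(g)):K_n(\mathcal C)\to L.$$

**6.2. Proposition.** *For $p\nmid j$ we have $o_j(\gamma^js)\ne0$.*

*Proof.* Let $\mathbb Z^n$ act on $E=E_j$, the $l$-th generator acting by multiplication by $t_l$. This makes $E$ a local system on the torus $T=B\mathbb Z^n$. It defines a map $\Sigma^\infty_+T\to K(L)$, which is the product of the $n$ maps $\Sigma^\infty_+S^1\to K(L)$ given by the $t_l$.

In the stable splitting of $T$, the top cell therefore maps to $\{t_1,\dots,t_n\}=\gamma^js$. Hence
$$o_j(\gamma^js)=\langle c,[T]\rangle,$$
where $c\in H^n(T;L)$ is the composite
$$T\xrightarrow{\ g(E)\ }BGL_1(A)=BL^\times\times K(L,n)\xrightarrow{\ \delta_j\ }K(L,n).$$

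The map $\delta_j$ is trivial on $BL^\times$ and is the identity on $K(L,n)$. So it is the second projection. By the first paragraph of 4.2, the class $\pm c$ is then the class of the extension of local systems
$$E[n-1]\to Ug(E)\to E$$
in $\operatorname{Ext}^n_{L[\mathbb Z^n]}(E,E)=H^n(T;L)$. This extension is obtained by tensoring (3) with $E$.

The functor $V\mapsto E\otimes V$, from $\mathcal C_0$ to local systems of $L$-modules on $T$, is exact. It therefore respects Yoneda products. We find
$$c=\pm j\,c_1\cup\dots\cup c_n,$$
where $c_i\in H^1(T;L)$ is the class of the extension $E\otimes J_i$.

It remains to compute $c_i$. Let $\partial_i=\partial/\partial x_i$, a $k$-derivation of $H_j=L$. An element $u\in H_j$ acts on the representation $E\otimes J_i$ by
$$u\cdot(1\otimes v)=u\otimes v+\partial_iu\otimes v',\qquad u\cdot(1\otimes v')=u\otimes v'.$$
So in the $L$-basis $1\otimes v,\ 1\otimes v'$, the automorphism $u\otimes\operatorname{id}$ has matrix
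$$u\begin{pmatrix}1&0\\-\partial_iu/u&1\end{pmatrix}.$$
Take $u=t_l=x_l/j$. We see that $c_i$ has value $\pm1/x_i$ on the $i$-th generator of $\mathbb Z^n$, and vanishes on the others. Therefore
$$\langle c,[T]\rangle=\pm\frac{j}{x_1\cdots x_n}\ne0.\qquad∎$$

**6.3. Corollary.** *The homomorphisms $K_n(f)$ and $K_n(g)$ are different.* ∎

**6.4. Notation.** For the rest of this section let $n\ge4$. For a class $z$ in the K-theory of $\mathcal D$ or $\mathcal D'$, we write $\bar z\in K_*(\mathcal C)$ for its image under the second projection.

For $\mathcal D$, this projection is split by the diagonal ⊗-functor $\mathcal C\to\mathcal D$. So $K_*(\mathcal D)=K_*(\mathcal C)\oplus\tilde K_*(\mathcal D)$, where the second summand is an ideal.

**6.5. Lemma.**

1. *The integer $d=p^2q^2$ kills $\tilde K_0(\mathcal D)$ and $\tilde K_n(\mathcal D)$.*
2. *The map $K_0(\mathcal D')\to K_0(\mathcal C)$ is surjective, and $d$ kills its kernel.*
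3. *If $z\in K_n(\mathcal D')$ and $p\nmid j$, then $o_j(\bar z)=0$.*

*Proof.* Let $i\in\{0,n\}$. If $p\nmid j$, then $p^2$ kills $\tilde K_i(\mathcal D_j)$, by (4) and Lemma 2.9. If $p\mid j$, multiplication by $q^2=[E_{-1}][E_1]$ on $\tilde K_i(\mathcal D_j)$ factors through $\tilde K_i(\mathcal D_{j+1})$. This proves (1).

Assertion (2) follows from (1) and Corollary 4.6, since $K_0$ is an invariant of triangulated categories.

For (3), let $z_1$ be the image of $z$ under the first projection. By the definition of $\mathcal D'$ we have $K_n(g)\bar z=K_n(f)z_1$. The right-hand side is killed by $\delta_j$. ∎

## 7. The main results

We need a property which separates the two K-theory rings without naming any of their elements. For the passage to characteristic zero, it must be given by a single first order sentence for all odd $p$.

**7.1. Definition.** Let $\ell$ be a prime, let $\Lambda$ be a commutative ring and let $M$ be a $\Lambda$-module. Call $z\in\Lambda$ *negligible* if $z\in\ell z\Lambda$. We say that $(\Lambda,M)$ has property $(P_\ell)$ if the following holds:

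> Whenever $x,y\in\Lambda$ satisfy $xM=yM$, there is $u\in\Lambda$ such that $x-uy$ is negligible.

**7.2. Theorem.** *Let $n\ge4$ and $\ell\ne p$. The pair $(K_0(\mathcal D'),K_n(\mathcal D'))$ has property $(P_\ell)$. The pair $(K_0(\mathcal D),K_n(\mathcal D))$ does not.*

*Proof.* In both Grothendieck rings, $z$ is negligible if and only if $\bar z=0$. Indeed, if $\bar z=0$, then $z$ is killed by a power of $p$ by Lemma 6.5, so it is an integer multiple of $\ell z$. Conversely, if $z=\ell zv$, then $\bar z(1-\ell\bar v)=0$ in the domain $\mathbb Z[\gamma^{\pm1}]$, so $\bar z=0$.

*The model $\mathcal D$.* Take $x=d\,[E_1]=dq\gamma$ and $y=dq$. By Lemma 6.5(1) and Proposition 5.5(2),
$$xK_n(\mathcal D)=dq\,K_n(k)[\gamma^{\pm1}]=yK_n(\mathcal D).$$
If $x-uy$ were negligible, we would have $\bar u=\gamma$. But $\gamma\notin K_0(\mathcal C)$, by Proposition 5.5(1). So $(P_\ell)$ fails.

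*The model $\mathcal D'$.* Suppose that $xK_n(\mathcal D')=yK_n(\mathcal D')$. Let $I\subset K_n(k)[\gamma^{\pm1}]$ be the image of $K_n(\mathcal D')$. Then $\bar xI=\bar yI$. Moreover $s\in I$, because $\mathcal D'$ and its projections are $k$-linear.

Taking successive residues at $a_n=0,\dots,a_1=0$ gives a homomorphism $K_n(k)\to K_0(k_0)=\mathbb Z$ which sends $s$ to $\pm1$. Extend it to a $\mathbb Z[\gamma^{\pm1}]$-linear map $K_n(k)[\gamma^{\pm1}]\to\mathbb Z[\gamma^{\pm1}]$, and apply it to the relations $\bar xs\in\bar yI$ and $\bar ys\in\bar xI$. We see that $\bar x$ and $\bar y$ divide each other in $\mathbb Z[\gamma^{\pm1}]$.

If both are zero, take $u=0$. Otherwise $\bar y\ne0$ and $\bar x=\pm\gamma^j\bar y$ for some $j$. We claim that $p\mid j$.

There is $s'\in I$ with $\bar y(\gamma^js-s')=0$. The module $(K_n(k)\otimes\mathbb Q)[\gamma^{\pm1}]$ is free over $\mathbb Q[\gamma^{\pm1}]$, so $\gamma^js-s'$ has finite order. This order is prime to $p$, by 2.8(1). Suppose that $p\nmid j$. Since $o_j$ takes values in a field of characteristic $p$, we get
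$$o_j(\gamma^js)=o_j(s')=0$$
by Lemma 6.5(3). This contradicts Proposition 6.2, and the claim is proved.

So $\pm\gamma^j$ lies in $K_0(\mathcal C)$. By Lemma 6.5(2) it lifts to some $u\in K_0(\mathcal D')$. Then $x-uy$ is negligible. ∎

**7.3. Proof of Theorems A and B in characteristic $p>0$.** Let $k_0$ be an algebraic closure of $F$. Everything above is then $F$-linear. Theorem A follows from Corollary 4.6 and Theorem 7.2. Theorem B follows from Proposition 4.4 and Corollary 6.3. ∎

**7.4. Ultraproducts.** Fix a non-principal ultrafilter $\mathcal U$ on the set of odd primes. The ultraproduct of a family of models $\mathcal A^{(p)}$ is the filtered colimit
$$\prod\nolimits_{\mathcal U}\mathcal A^{(p)}=\operatorname{colim}_{V\in\mathcal U}\ \prod_{p\in V}\mathcal A^{(p)}.$$
It is a model, and it is rigid if the $\mathcal A^{(p)}$ are. By 2.2 this construction commutes with each $h_m$. By 2.8(2),
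$$K_i\Big(\prod\nolimits_{\mathcal U}\mathcal A^{(p)}\Big)=\prod\nolimits_{\mathcal U}K_i(\mathcal A^{(p)}),$$
naturally and compatibly with the action of $K_0$.

If each $\mathcal A^{(p)}$ is linear over a field $k_0^{(p)}$, the ultraproduct is linear over the field $\prod_{\mathcal U}k_0^{(p)}$. Indeed, this field is the endomorphism ring spectrum of the unit of $\prod_{\mathcal U}\operatorname{Perf}(k_0^{(p)})$.

**7.5. Proof of Theorems A and B in characteristic zero.** Fix a cardinal $\kappa>|F|$. For each odd $p$, let $k_0^{(p)}$ be an algebraically closed field of characteristic $p$ and cardinality $\kappa$. The ultraproduct of these fields is algebraically closed, of characteristic zero and of cardinality at least $\kappa$. So it contains a copy of $F$.

Carry out the constructions of Section 5 for each $p$, with the same $n$, and take ultraproducts. We obtain rigid $F$-linear models $\mathcal C,\mathcal E,\mathcal D,\mathcal D'$ and $F$-linear ⊗-functors $f,g$.

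The equivalences of Proposition 4.4 and Corollary 4.6 pass to the ultraproduct. So does the inequality $K_n(f)\ne K_n(g)$, by 7.4. This proves Theorem B and part (1) of Theorem A.

Property $(P_2)$ is a first order sentence about a ring and a module. By Theorem 7.2, 7.4 and Łoś's theorem, it holds for $(K_0(\mathcal D'),K_n(\mathcal D'))$ and fails for $(K_0(\mathcal D),K_n(\mathcal D))$. This proves part (2). ∎

## 8. Comments

**8.1. Example.** Let us justify the explicit statement of the Introduction. In characteristic $p$, let $E$ be the image of $E_1$ in $h_1\mathcal D\simeq h_1\mathcal D'$. In $K_n(\mathcal D)$ we have $[E]\,s=q\cdot\gamma s$.

Suppose that $[E]\,s=qz$ in $K_n(\mathcal D')$. Then $\bar z=\gamma s$, because $K_n(\mathcal C)$ has no $p$-torsion. This is excluded by Proposition 6.2 and Lemma 6.5(3).

**8.2. Remark.** We have distinguished the groups $K_n(\mathcal D)$ and $K_n(\mathcal D')$ by the action of $K_0$. We do not claim that they differ as abstract abelian groups. We also do not know whether Theorem B holds for $n=1$.

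**8.3. Remark.** In [2, Remark 9.3], agreement with the usual K-theory is only required on ordinary schemes. Our theorems do not exclude a functor with that weaker property. They show that such a functor cannot agree with the K-theory of all rigid models over any given field. By Proposition 4.4 and Corollary 6.3, it cannot agree naturally with the K-theory of derived algebraic stacks either.

**8.4. Question.** Is a derived *scheme* of finite type over a field determined by the tensor triangulated category of its perfect complexes? Is its K-theory? We have not settled this. Our construction uses in an essential way a group with non-zero projective representations and infinite cohomological dimension. Our examples in characteristic zero are ultraproducts, for which we claim no geometric description.
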